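\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{F_2}
\newcommand{\rHb}{\overline H_b}
\newcommand{\rEH}{\overline{EH}_b}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal T_M}
\newcommand{\cS}{\mathcal T_S}

\begin{document}
\title[Raising the degree of bounded classes]{Raising the degree in the bounded cohomology of transformation groups}
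\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected oriented manifold, and let $\cG$ be
$\Homeo_0(M,\mu)$, $\Diff_0(M,\mu)$, $\Symp_0(M,\omega)$ or $\Ham(M,\omega)$.
Brandenbursky proved that if $\dim M\ge3$ and $\pi_1(M)$ satisfies one of
three conditions, then the reduced exact bounded cohomology of $\cG$ has
infinite dimension in each degree $d\ge2$. We give a short proof of this
theorem, including its injective maps and norm estimates. The step from
degrees two and three to all degrees is one division of polynomials with
remainder. The same step gives his theorems on surfaces. We also answer his
question on exact classes of odd degree for homeomorphisms of the torus.
\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology, developed by Gromov \cite{Gromov}, is hard to compute
beyond degree two. For groups of measure-preserving transformations, the main
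source of classes is averaging over the manifold. Gambaudo--Ghys \cite{GG} and
Polterovich \cite{Polterovich} produced quasimorphisms in this way.
Brandenbursky--Marcinkowski \cite{BM} turned the construction into a transfer
map and reached degree three, and Kimura \cite{Kimura} did the same for
configuration spaces of surfaces. Nitsche \cite{Nitsche} obtained all even
degrees for the disc and for a class of manifolds of dimension at least three.
Finally, Brandenbursky \cite{B} obtained all degrees. The purpose of this
paper is to simplify the proof of his result.

The proof in \cite{B} transfers symmetrized external products over $M^k$ and
computes their pullback to a product of free groups piece by piece. The
diagonal pieces are removed by the vanishing theorem of Amontova--Bucher
\cite{AB} for cup products with Brooks classes, and the symmetrization is then
inverted. A second route to all degrees has just been opened by Monod--Zhou
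\cite{MZ}. They prove that pullback along any epimorphism is isometric in
bounded cohomology, which yields classes of all degrees on the free group; these
can be fed into the transfer of \cite{BM}. Besides \cite{BM}, that route uses
minimal idempotents in a compact semigroup of means, a deflation map built from
them, auxiliary groups with classes of high degree, and a reduction to rank two.

We use the one-point transfer of \cite{BM} in degrees two and three only. All
higher degrees then come from Proposition~\ref{prop:raise}, an elementary
inequality about commuting subgroups, which is proved from scratch. It takes
the place of all the additional ingredients of either route.

Let $M$ be a compact connected oriented smooth $n$-manifold, possibly with
boundary, and let $\mu$ be the probability measure of a smooth volume form. The
symbol $\cG$ stands for $\Homeo_0(M,\mu)$ or $\Diff_0(M,\mu)$, the identity
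components of the groups of $\mu$-preserving homeomorphisms and
diffeomorphisms. When $\mu$ is the normalized volume of a symplectic form
$\omega$, it may also stand for $\Symp_0(M,\omega)$ or $\Ham(M,\omega)$.
Transformations and Hamiltonians are supported in $\Int M$, although the proof
of Theorem~\ref{thm:main} works equally well without this convention.

All groups are discrete and all coefficients are real. A bounded class is
\emph{exact} if it vanishes in ordinary cohomology. We write $\rHb^d$ for the
quotient of $H_b^d$ by the classes of seminorm zero, and $\rEH^d\subset\rHb^d$
for the image of the exact classes. Put $\F=\langle a,b\rangle$ and
$G=\pi_1(M)/Z(\pi_1(M))$. The conditions of \cite{B} are:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is an amalgamated product $\F*_AB$ with $A$ amenable;
\item $\F$ is a quotient of $G$;
\item some copy of $\F$ is hyperbolically embedded in $G$.
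\end{enumerate}

\begin{theorem}[Dimension at least three; {\cite[Theorem~1]{B}}]\label{thm:main}
Assume that $n\ge3$ and that one of \textup{(i)--(iii)} holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The spaces $\rEH^d(\cG)$ and $\rHb^d(\cG)$ are infinite-dimensional for
all $d\ge2$.
\item For $m\ge0$ and $q\in\{2,3\}$ there is a linear map
$$\Phi_{m,q}:\rHb^q(\F)\longrightarrow\rHb^{2m+q}(\cG)$$
which is bounded below, and hence injective. If $(m,q)\ne(0,2)$, its image lies
in $\rEH^{2m+q}(\cG)$. The map $\Phi_{0,2}$ sends a subspace $K_2$ of
codimension at most one into $\rEH^2(\cG)$. In cases \textup{(ii)} and
\textup{(iii)} one can take $K_2=\rHb^2(\F)$. In cases \textup{(i)} and
\textup{(ii)} the maps can be taken bounded.
\end{enumerate}
\end{theorem}

The same inequality gives the two theorems of \cite{B} on surfaces.

\begin{theorem}[Genus zero; {\cite[Theorem~2]{B}}]\label{thm:disc}
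If $S$ is the disc $\mathbb D$ or the sphere $S^2$, then
$\rHb^d(\Homeo_0(S,\mu))$ and $\rEH^d(\Ham(S,\omega))$ are
infinite-dimensional for all $d\ge2$.
\end{theorem}

Let $K(S,r)$ be the kernel of the map $\Mod(S,r)\to\Mod(S)$ of mapping class
groups which forgets $r$ unordered marked points, and let $T$ be the torus.

\begin{theorem}[Positive genus; compare {\cite[Theorem~3]{B}}]\label{thm:surface}
Let $S$ be a closed oriented surface of genus $g\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $\rEH^d(\cS)$ is infinite-dimensional for all $d\ge2$.
\item For $m\ge0$ and $q\in\{2,3\}$ there are linear maps
$$
\rHb^q(\F)\to\rEH^{2m+q}(\cS)\ \ (g\ge2),\qquad
\rHb^q(K(T,2))\to\rHb^{2m+q}(\mathcal T_T)\ \ (g=1),
$$
bounded above and below. The second map also takes values in $\rEH^{2m+q}$,
except that for $\Homeo_0(T,\mu)$ and $q=2$ this is claimed only on a subspace
$\mathcal E_T$ of codimension at most one, independent of $m$.
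\end{enumerate}
\end{theorem}

For $\Homeo_0(T,\mu)$, exactness in odd degrees is not proved in \cite{B}.
Part (a) gives a positive answer to the question that ends that paper.

\begin{proof}[Sketch of the proof of Theorem~\ref{thm:main}]
We multiply a transferred class $\xi$ of degree $q$ by powers of a fixed
quasimorphism class $\alpha$. Let $H$ be a subgroup that detects $\xi$. Using
disjoint supports, we find a group $L$ that commutes with $H$ and carries an
$\ell^1$-cycle $Z$ with $\alpha^k(Z)\ne0$, where $k$ is large. On $H\times L$
we have $\alpha=\eta+\beta$, with $\eta$ coming from $H$ and $\beta$ from $L$.
Evaluating $\xi\beta^k$ on $Z$ returns a nonzero multiple of $\xi|_H$. Now
divide $\beta^k$ by $(\eta+\beta)^m$. The remainder has degree less than $m$ in
$\beta$, too small to pair with $Z$ even after multiplication by $\xi$. So
$\xi|_H$ can be recovered from $\alpha^m\xi$, and we never need to know what
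$\xi$ is on $H\times L$.
\end{proof}

\begin{remark*}[Sources]
The transfer and the finger pushes are from \cite{BM}, and their surface
versions are from \cite{GG,Kimura}. We reprove them to keep track of supports
and constants. Detecting cup products by products of $\ell^1$-cycles is due to
L\"oh \cite{Loh}, and Nitsche \cite{Nitsche} applied this to disjointly
supported pushes. The classes $\alpha^m\xi$, the slant product with degree-two
cycles, and Lemma~\ref{lem:extend} all occur in \cite{B}. The new step is the
division argument in Proposition~\ref{prop:raise}.
\end{remark*}

\section{Bounded cohomology and commuting subgroups}

We use inhomogeneous cochains and write cup products by juxtaposition. The
following facts are standard; see \cite{Frigerio,Loh}. The cup product is
graded commutative on bounded classes, $\|uv\|\le\|u\|\|v\|$, and the exact
classes form an ideal. Pullbacks do not increase the seminorm. Conjugate
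homomorphisms induce the same map, and a homomorphism with abelian image induces
zero in positive degrees. An exact class of degree two equals $[\delta\varphi]$
for a homogeneous quasimorphism $\varphi$. Such a $\varphi$ is conjugation
invariant and additive on commuting elements.

\begin{proposition}\label{prop:raise}
Let $\varphi$ be a homogeneous quasimorphism on a group $K$, and put
$\alpha=[\delta\varphi]$. Let $m\ge0$, $q\ge1$ and $k=m+q$. Suppose that
$L_1,\dots,L_k<K$ commute pairwise and that no $\varphi|_{L_j}$ is a
homomorphism. Then there is a constant $C$ such that
\begin{equation}\label{eq:raise}
\|\xi|_H\|\le C\,\|\alpha^m\xi\|
\end{equation}
for every $\xi\in H_b^q(K)$ and every subgroup $H$ commuting with all the $L_j$.
\end{proposition}

\begin{proof}
\emph{Cycles.} Following Mitsumatsu \cite{Mitsumatsu}, consider the
$\ell^1$-chain
$$c(g)=\sum_{l\ge0}2^{-l-1}\bigl[g^{2^l}\big|\,g^{2^l}\bigr].$$
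Its boundary is $[g]$, and $\delta\varphi$ vanishes on it by homogeneity. Thus
$[g|h]-c(g)-c(h)+c(gh)$ is a cycle on which $\delta\varphi$ equals
$\varphi(g)+\varphi(h)-\varphi(gh)$. Hence each $L_j$ carries an $\ell^1$-cycle
$z_j$ with $\delta\varphi(z_j)=1$.

Put $L=L_1\times\dots\times L_k$, and pull everything back along the
multiplication homomorphism $H\times L\to K$. By additivity, $\delta\varphi$
becomes $\eta+\beta$ with $\beta=\beta_1+\dots+\beta_k$, where $\eta$ and
$\beta_j$ are the pullbacks of $\delta\varphi$ along the projections to $H$ and
$L_j$. These cocycles and their products are \emph{normalized}: they vanish
whenever an argument is $1$.

\emph{Shuffles.} For bar simplices $\sigma,\tau$ of two groups, the chain
$\sigma\times\tau$ on the product group is the signed sum of all shuffles of
their entries. It satisfies
$\partial(\sigma\times\tau)=\partial\sigma\times\tau\pm\sigma\times\partial\tau$;
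see \cite[Chapter~V]{Brown}. Let $y$ be any cochain on the product with
$\deg y=\deg\sigma$, and let $e$ be a normalized cochain pulled back from the
second group with $\deg e=\deg\tau$. Then
\begin{equation}\label{eq:shuffle}
(ye)(\sigma\times\tau)=y(\sigma)\,e(\tau),
\end{equation}
because every shuffle other than the concatenation feeds an entry of $\sigma$
into $e$.

Let $Z=z_1\times\dots\times z_k$, an $\ell^1$-cycle of degree $2k$ on $L$.
Iterating \eqref{eq:shuffle} gives $(\beta_1\cdots\beta_k)(Z)=1$. A monomial of
degree $k$ in $\beta_1,\dots,\beta_k$ that omits $\beta_j$ vanishes on $Z$,
since every simplex of $Z$ has an entry in $L_j$. As the classes $[\beta_j]$
commute, $\beta^k(Z)=k!$.

The slant product $(y/Z)(\sigma)=y(\sigma\times Z)$ commutes with $\delta$. It
induces a map $H_b^{q+2k}(H\times L)\to H_b^q(H)$ of norm at most
$\binom{q+2k}{q}\|Z\|_1$, and
\begin{equation}\label{eq:slant}
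(\xi\beta^k)/Z=k!\,\xi|_H,\qquad\qquad (y\eta^l)/Z=0\quad\text{if }\deg y<2k.
\end{equation}
The first identity is \eqref{eq:shuffle}. In the second, $y$ cannot absorb all
$2k$ entries coming from $Z$, so every shuffle feeds one of them into $\eta^l$.

\emph{Division.} Divide $t^k$ by $(s+t)^m$, which is monic in $t$. By
homogeneity,
$$t^k=P(s,t)\,(s+t)^m+\sum_{0\le l<m}r_l\,t^ls^{k-l}$$
with $P\in\Z[s,t]$ and $r_l\in\Z$. Substitute the classes of $\eta$ and $\beta$
for $s$ and $t$, multiply by $\xi$, and take the slant product with $Z$. For
$l<m$ we have $\deg(\xi\beta^l)=q+2l<2k$, so \eqref{eq:slant} leaves
$$k!\,\xi|_H=\bigl(P(\eta,\beta)\,\alpha^m\xi\bigr)/Z.$$
The cocycles $\eta$ and $\beta_j$ are bounded by $\|\delta\varphi\|_\infty$, so
$\|P(\eta,\beta)\|$ has a bound independent of $H$. This proves
\eqref{eq:raise}.
\end{proof}

Conditions (i)--(iii) enter only through the next lemma.

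\begin{lemma}\label{lem:extend}
Assume one of \textup{(i)--(iii)}. There are a homomorphism $i:\F\to G$ and
linear maps $J_q:\rHb^q(\F)\to H_b^q(G)$, $q=2,3$, such that $i^*J_qv$
represents $v$. Every $J_3v$ is exact, and the subspace
$K_2=\{v:J_2v\text{ is exact}\}$ has codimension at most one. In cases
\textup{(ii)} and \textup{(iii)} it is the whole space. In cases \textup{(i)}
and \textup{(ii)} the maps $J_q$ are bounded.
\end{lemma}

\begin{proof}
Identify $\rHb^q(\F)$ isometrically with a linear complement, in $H_b^q(\F)$,
of the classes of seminorm zero. All these classes are exact, since
$H^q(\F)=0$.

In case (ii), let $J_q$ be pullback along the epimorphism and let $i$ be a
section of the epimorphism.

In case (iii), every exact class of degree at least two on a hyperbolically
embedded subgroup extends to an exact class on $G$ \cite[Corollary~2]{FPS}.
Choose such extensions on a basis.

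In case (i), for an amalgam of countable groups over an amenable group, the
restriction $H_b^q(G)\to H_b^q(\F)\oplus H_b^q(B)$ has an isometric linear
right inverse $\Theta$ \cite{BBFIPP}. Put $J_qv=\Theta(v,0)$. The image of
$J_qv$ in $H^q(G)$ vanishes on $\F$ and on $B$, so by Mayer--Vietoris it comes
from $H^{q-1}(A)$. The amenable subgroup $A<\F$ is trivial or infinite cyclic.
Hence $H^2(A)=0$ and $\dim H^1(A)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The two lemmas of this section hold for all $n\ge2$.

Let $\widehat M\to M$ be the regular cover with deck group $G$, acting on the
right. Lifting an isotopy from the identity to $f\in\cG$ gives a homeomorphism
$\widehat f$ that commutes with $G$. It does not depend on the isotopy, because
a loop of homeomorphisms moves each point along a central element of
$\pi_1(M)$. Choose a Borel section $s:M\to\widehat M$ with relatively compact
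image, and define $\gamma(f,x)\in G$ by
$$\widehat f(s(x))=s(fx)\,\gamma(f,x).$$
Then $\gamma(fg,x)=\gamma(f,gx)\gamma(g,x)$. By compactness, the Borel function
$\gamma(f,\cdot)$ takes finitely many values. So for every cochain $c$ on $G$,
bounded or not, we may put
\begin{equation}\label{eq:transfer}
(\Gamma c)(f_1,\dots,f_q)=\int_M
c\bigl(\gamma(f_1,f_2\cdots f_qx),\dots,\gamma(f_q,x)\bigr)\,d\mu(x).
\end{equation}

\begin{lemma}\label{lem:transfer}
Formula \eqref{eq:transfer} induces a map $\Gamma:H_b^q(G)\to H_b^q(\cG)$ of
norm at most one which preserves exactness. Suppose that the image of a
homomorphism $\rho:\F\to\cG$ fixes a Borel set $Y$ pointwise. Then
$h_x=\gamma(\rho(\cdot),x)$ is a homomorphism $\F\to G$ for each $x\in Y$, and
\begin{equation}\label{eq:fixed}
\Bigl\|\rho^*\Gamma u-\int_Yh_x^*u\,d\mu(x)\Bigr\|\le\mu(M\setminus Y)\,\|u\|
\qquad(u\in H_b^q(G)).
\end{equation}
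\end{lemma}

\begin{proof}
The cocycle identity and the invariance of $\mu$ give
$\delta\Gamma=\Gamma\delta$ on all cochains, and
$\|\Gamma c\|_\infty\le\|c\|_\infty$. This proves the first assertion. At a
fixed point $x$, the cocycle identity says that $h_x$ is a homomorphism. In the
integral for $\rho^*\Gamma c$, the part over $Y$ is the finite sum
$\sum_h\mu\{x\in Y:h_x=h\}\,h^*c$, and the rest is bounded by
$\mu(M\setminus Y)\|c\|_\infty$. Take the infimum over the cocycles $c$
representing $u$.
\end{proof}

Let $i:\F\to G$ be a homomorphism. A \emph{figure-eight of type $i$} consists
of two smoothly embedded oriented circles $C_a,C_b\subset\Int M$ with exactly
one common point $p$, whose lifts from some point $\widehat p$ over $p$ end at
$\widehat p\,i(a)$ and $\widehat p\,i(b)$.

\begin{lemma}\label{lem:push}
Let $U$ be a neighborhood of a figure-eight of type $i$. There is $\lambda>0$
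such that, for each $\eps>0$, some homomorphism $\rho:\F\to\cG$ supported in
$U$ satisfies
$$\|\rho^*\Gamma u-\lambda\,i^*u\|\le\eps\|u\|\qquad(u\in H_b^q(G),\ q\ge1).$$
\end{lemma}

\begin{proof}
For $e\in\{a,b\}$, choose a tube $N_e\subset U\cap\Int M$ with coordinates
$(\vartheta,y)\in\R/\Z\times D^{n-1}$, where $D^{n-1}$ is a small open ball and
$C_e=\{y=0\}$, in which the volume form or the symplectic form is standard. For
a volume form, take any tubular coordinates, in which it has density $w$, and
replace $y_1$ by $\int_0^{y_1}w\,dy_1$. For a symplectic form, $C_e$ is
isotropic with trivial symplectic normal bundle, so the isotropic neighborhood
theorem \cite{Weinstein} gives
$\omega=d\vartheta\wedge dy_1+dy_2\wedge dy_3+\cdots$.

Let $W$ be the component of $N_a\cap N_b$ containing $p$. Since
$C_a\cap C_b=\{p\}$, we may shrink both radii until the intersection of the new
tubes lies in $W$. From now on $N_a,N_b$ denote the new tubes, and
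$\lambda=\mu(N_a\cap N_b)$.

Let $\chi(y)$ be a compactly supported cutoff function which equals $1$ on a
thinner tube $N_e'\subset N_e$. Let $\rho(e)$ be the time-one map of the
divergence-free field $\chi\,\partial_\vartheta$ or, in the symplectic case, of
the Hamiltonian $y_1\chi$, with the sign convention $\iota_X\omega=dH$. In
either case the flow turns $N_e'$ once around. Hence $\rho(\F)$ fixes pointwise
the complement $Y$ of the two shells $N_e\setminus N_e'$. Choose the cutoffs so
that $\mu(M\setminus Y)\le\eps/2$.

Let $x\in Y$. If $x\notin N_a\cap N_b$, then $h_x$ kills a generator, so
$h_x^*u=0$. Otherwise, join $x$ to $p$ by a path in $W$. This path lies in both
original tubes, and sliding along it carries the two $\vartheta$-circles through
$x$ simultaneously to $C_a$ and $C_b$. So $h_x$ is conjugate to $i$. The
integral in \eqref{eq:fixed} is therefore $\mu(Y\cap N_a\cap N_b)\,i^*u$, and
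its coefficient is within $\eps/2$ of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spaces $\rHb^2(\F)$ and $\rHb^3(\F)$ are infinite-dimensional
\cite{Brooks,Mitsumatsu,Soma}, and every $d\ge2$ has the form $2m+q$. So (a)
follows from (b).

Take $i$, $J_q$ and $K_2$ from Lemma~\ref{lem:extend}, and choose
$0\ne\theta\in K_2$. The class $\alpha=\Gamma J_2\theta$ is exact, so
$\alpha=[\delta\varphi]$ for a homogeneous quasimorphism $\varphi$ on $\cG$.
Define
$$\Phi_{m,q}(v)=\alpha^m\,\Gamma J_qv\ \in\ \rHb^{2m+q}(\cG).$$
This class is exact as soon as $m\ge1$ or $J_qv$ is exact, and $\Phi_{m,q}$ is
bounded if $J_q$ is. It remains to bound it below.

Put $k=m+q$. Since $n\ge3$, general position gives $k+1$ disjoint figure-eights
of type $i$. Choose disjoint neighborhoods $U_0,\dots,U_k$ of them. For
$1\le j\le k$, Lemma~\ref{lem:push} with $u=J_2\theta$ and small $\eps$ gives a
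subgroup $L_j$, supported in $U_j$, on which $\alpha$ is nonzero. These
subgroups commute. Let $C$ be the constant of Proposition~\ref{prop:raise}.

Now take $\lambda$ and $\rho$ from Lemma~\ref{lem:push} for $U_0$ and an
arbitrary $\eps$. The group $H=\rho(\F)$ commutes with all the $L_j$, so
$$
\lambda\|v\|-\eps\|J_qv\|\le\|\rho^*\Gamma J_qv\|
\le\|(\Gamma J_qv)|_H\|\le C\,\|\Phi_{m,q}(v)\|.
$$
Neither $\lambda$ nor $C$ depends on $\eps$ or $v$. Thus
$\|\Phi_{m,q}(v)\|\ge\lambda C^{-1}\|v\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}

On a surface the figure-eights cannot be separated, so the groups $L_j$ will be
supported in small discs. Throughout, $S$ is the disc or a closed oriented
surface.

\subsection{Configuration spaces}

Let $B_r(S)$ be the braid group and put $G_r=B_r(S)/Z(B_r(S))$. Let $X_r$ be
the space of ordered $r$-tuples of distinct points of $\Int S$, with the product
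measure. Consider its regular cover whose deck group is the image of the pure
braid group in $G_r$. For any Borel section, the construction
\eqref{eq:transfer} on bounded cochains gives
$$\Gamma_r:H_b^q(G_r)\longrightarrow H_b^q(\cS),\qquad\|\Gamma_r\|\le1.$$
Estimate \eqref{eq:fixed} holds with the same proof; its integral is now an
absolutely convergent series in $\rHb^q(\F)$. The map $\Gamma_r$ does not
depend on the section \cite[Lemma~3.3]{Nitsche}. For a suitable section,
$\gamma(f,\cdot)$ takes finitely many values off a null set whenever $f$ is a
diffeomorphism; see \cite[Lemma~2.1]{BMentropy} and \cite{Kimura}. So
$\Gamma_r$ preserves exactness for the smooth groups.

We need some classical facts on braids, which are collected in \cite{Kimura}.
The group $B_3=B_3(\mathbb D)$, with Artin generators $\sigma_1,\sigma_2$, is
the mapping class group of the disc with three marked points. For
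$(S,r)=(S^2,4)$, for $(T,2)$, and for $r=3$ in positive genus, the Birman
sequence identifies $G_r$ with $K(S,r)$. Under these identifications, $h_x$ is
conjugate to the homomorphism sending $g\in\F$ to the mapping class of
$\rho(g)$ with marked points $x$. In the three cases
\begin{equation}\label{eq:free}
(S,r)=(\mathbb D,3),\quad(S^2,4),\quad(T,2),
\end{equation}
the pure braids form a free subgroup of rank two and of finite index in $G_r$.
In the first two cases it has the basis $\sigma_1^2,\sigma_2^2$. In the third,
a basis is given by pushing one point along a meridian and along a longitude.

In the cases \eqref{eq:free}, finiteness of the index implies that restriction
to this subgroup is isometric and that all bounded classes of degree at least
two on $G_r$ are exact. Moreover $G_r$ is non-elementary hyperbolic, so
$\rHb^2(G_r)$ and $\rHb^3(G_r)$ are infinite-dimensional by \cite{EF} and
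\cite[Corollary~3]{FPS}.

\subsection{Rotations of small discs}

Let $r=4$ if $S=S^2$, and $r=3$ for every other $S$. Let $\jmath:\F\to G_r$
send $a,b$ to the braids $\sigma_1^2,\sigma_2^2$ of an embedded disc containing
three marked points.

\begin{lemma}\label{lem:rotate}
For every nonempty open $U\subset S$ there is $\lambda>0$ such that, for each
$\eps>0$, some homomorphism $\rho:\F\to\Ham(S,\omega)$ supported in $U$
satisfies
$$\|\rho^*\Gamma_ru-\lambda\,\jmath^*u\|\le\eps\|u\|
\qquad(u\in H_b^q(G_r),\ q\ge1).$$
\end{lemma}

\begin{proof}
In a Darboux chart in $U$, take round discs $N_a,N_b$ whose boundaries cross.
The two circles cut out three bigons, and on the sphere the outer region is a
fourth. So there are $r$ bigons in each case. Let $\lambda$ be the measure of
the set of configurations with a point in every bigon.

Let $\rho(e)$ be a full rotation of $N_e$, cut off radially in a thin collar of
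$\partial N_e$. It is Hamiltonian. Let $Y\subset X_r$ consist of the
configurations that avoid both closed collars. For $x\in Y$, the class $h_x(e)$
is the Dehn twist about $\partial N_e$, which is positive for the appropriate
direction of rotation. If some bigon contains no point of $x$, the two circles
can be isotoped apart across it. The twists then commute, and $h_x^*u=0$.
Otherwise each bigon contains exactly one point. An isotopy of $S$ then carries
the circles and the points to the standard picture of $\sigma_1^2,\sigma_2^2$,
so $h_x$ is conjugate to $\jmath$. For thin collars, \eqref{eq:fixed} gives the
estimate.
\end{proof}

\begin{lemma}\label{lem:surface-raise}
Let $w\in H_b^2(G_r)$ be exact with $\|\jmath^*w\|>0$, and put
$\alpha=\Gamma_rw$. Given $m\ge0$, $q\ge1$ and a nonempty open $U\subset S$,
there is $C$ such that
$$\|\rho^*\xi\|\le C\|\alpha^m\xi\|$$
for all $\xi\in H_b^q(\cS)$ and all $\rho:\F\to\Ham(S,\omega)$ supported
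outside $U$.
\end{lemma}

\begin{proof}
Restriction to $K=\Ham(S,\omega)$ makes $\alpha$ exact and does not increase
the right-hand side. Lemma~\ref{lem:rotate}, applied in $m+q$ disjoint open
subsets of $U$, provides the subgroups required in
Proposition~\ref{prop:raise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We are in one of the cases \eqref{eq:free}, so $\jmath^*$ is isometric and any
$w$ of positive seminorm is allowed in Lemma~\ref{lem:surface-raise}. Apply
Lemmas~\ref{lem:rotate} and~\ref{lem:surface-raise} in two disjoint open sets
and let $\eps\to0$. We obtain
$$\lambda\|u\|\le C\|\alpha^m\Gamma_ru\|\qquad(u\in H_b^q(G_r),\ q=2,3).$$
So the infinite-dimensional space $\rHb^q(G_r)$ embeds in $\rHb^{2m+q}(\cS)$.
On $\Ham(S,\omega)$ the factor $\Gamma_ru$ is exact, and hence so is the
product.
\end{proof}

\section{Proof of Theorem~\ref{thm:surface}}

Let $S$ have genus $g\ge1$. The domains in (b) are infinite-dimensional, so it
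suffices to prove (b). We first provide the class needed in
Lemma~\ref{lem:surface-raise}. As in \cite{B}, it comes from the work of
Bestvina--Bromberg--Fujiwara.

\begin{lemma}\label{lem:bbf}
There is an exact class $w\in H_b^2(G_3)$ with $\|\jmath^*w\|>0$.
\end{lemma}

\begin{proof}
By \cite[Theorem~A]{BBF}, a product of nonzero powers of Dehn twists about
disjoint essential curves in distinct $\Mod(S,3)$-orbits has positive stable
commutator length. This applies to $\tau\sigma_1^{-6}\in[B_3,B_3]$, where
$\tau$ is the central full twist of $B_3$: the two curves bound discs with
three and two marked points. By Bavard duality \cite{Bavard}, some homogeneous
quasimorphism $\psi$ on $\Mod(S,3)$ is nonzero on this element, that is,
$\psi(\tau)\ne3\psi(\sigma_1^2)$. The relation
$\sigma_1^2\sigma_2^2=\tau\,\sigma_2^{-1}\sigma_1^{-2}\sigma_2$ gives
$$\psi(\sigma_1^2\sigma_2^2)-\psi(\sigma_1^2)-\psi(\sigma_2^2)
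=\psi(\tau)-3\psi(\sigma_1^2)\ne0.$$
So $\psi\circ\jmath$ is not a homomorphism, and its coboundary is nonzero on an
$\ell^1$-cycle, as in the proof of Proposition~\ref{prop:raise}. Take
$w=[\delta\psi]|_{G_3}$.
\end{proof}

For the rest of the section, $\alpha=\Gamma_3w$.

\subsection{Hyperbolic surfaces}

Let $g\ge2$, and let $a_1,b_1,\dots,a_g,b_g$ be standard generators of
$G=\pi_1(S)$. Define $i:\F\to G$ by $i(a)=a_1$ and $i(b)=b_1$. It has a left
inverse $\kappa$, which sends $a_1,b_2$ to $a$, sends $b_1,a_2$ to $b$, and
kills the other generators. Two simple curves on the first handle form a
figure-eight of type $i$. Apply Lemma~\ref{lem:push} in a neighborhood of it
that misses an open disc, and Lemma~\ref{lem:surface-raise} in that disc.
Letting $\eps\to0$ gives
$$\lambda\|v\|\le C\|\alpha^m\,\Gamma\kappa^*v\|.$$
Thus $v\mapsto\alpha^m\,\Gamma\kappa^*v$ is bounded above and below. Its values
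are exact, because $\Gamma\kappa^*v$ is exact by Lemma~\ref{lem:transfer}.
\qed

\subsection{Torus case}

Here $K(T,2)=G_2$, and the required map is $u\mapsto\alpha^m\,\Gamma_2u$. It is
bounded, and its values are exact for the smooth groups.

\emph{The lower bound.} The strips $N_a=\R/\Z\times(0,\frac12)$ and
$N_b=(0,\frac12)\times\R/\Z$ divide $\R^2/\Z^2$ into four squares. By Moser's
theorem we may identify $T$ with $\R^2/\Z^2$ so that $O=N_a\cap N_b$ and
$E=T\setminus(N_a\cup N_b)$ have measure $0.4$ each, and the other two squares
have measure $0.1$ each. Each strip is symplectomorphic to a standard annulus.
Let $\rho(e)$ be the Hamiltonian push around $N_e$ from the proof of
Lemma~\ref{lem:push}, and let $Y\subset X_2$ consist of the pairs that avoid
the closed shells.

For $x\in Y$, the class $h_x(e)$ is a product of opposite twists about the two
boundary circles of $N_e$. It is trivial unless $N_e$ contains exactly one
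point of $x$. So only two kinds of pairs contribute to \eqref{eq:fixed}. Pairs
with one point in $O$ and one in $E$ have measure $0.32$, and for them $h_x$ is
conjugate in $G_2$ to a fixed isomorphism onto the pure subgroup. Pairs with one
point in each of the other squares have measure $0.02$. For thin shells we
obtain
$$\|\rho^*\Gamma_2u\|\ge\bigl(0.32-0.02-2\mu^2(X_2\setminus Y)\bigr)\|u\|
\ge\tfrac14\|u\|.$$
Lemma~\ref{lem:surface-raise} with $U=\Int E$ now bounds the map below.

\emph{Exactness for homeomorphisms.} We show that $\Gamma_2u$ is exact on
$\Homeo_0(T,\mu)$ for all $u$ of degree three, and for $u$ of degree two in a
subspace of codimension at most one. The degree-two statement is due to
Brandenbursky--K\k{e}dra--Marcinkowski--Shelukhin \cite{BKMS}.

Let $V\subset X_2$ be the set of pairs at flat distance less than $1/4$. It is
the product of $T$ and a punctured disc, and the loops in the factor $T$ are
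central braids. So a component $\widehat V$ of its preimage in the cover has
infinite cyclic stabilizer $\Lambda<G_2$. Choose the section $s$ so that it
sends compact sets to relatively compact sets, and sends the pairs at distance
at most $1/8$ into $\widehat V$.

Fix homeomorphisms $f_1,\dots,f_q$ and isotopies to them. By uniform
continuity, for $x$ close enough to the diagonal, all the trajectories involved
in \eqref{eq:transfer} consist of pairs at distance at most $1/8$. All the
arguments of $c$ then lie in $\Lambda$. The remaining $x$ form a compact set,
on which these arguments take finitely many values. Therefore
\eqref{eq:transfer} defines a cochain map on the complex of cochains of $G_2$
that are bounded on $\Lambda$. It suffices to find a primitive of $u$ in this
complex.

In degree two, let $\mathcal E_T$ consist of the classes $[\delta\psi]$, where
$\psi$ is a homogeneous quasimorphism vanishing on $\Lambda$. This is one
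linear condition on $\psi$, and $\psi$ is the required primitive.

In degree three, represent $u$ by a bounded cocycle $\delta e$. Since $\Lambda$
is amenable, $\delta e|_\Lambda=\delta e'$ with $e'$ bounded. Since
$H^2(\Lambda)=0$, we have $e|_\Lambda-e'=\delta e''$ for a function $e''$ on
$\Lambda$. Extend $e''$ arbitrarily to $G_2$. Then $e-\delta e''$ is a
primitive of $\delta e$ which is bounded on $\Lambda$.
\qed

\section{Final remarks}

\begin{remark}
The proof of Theorem~\ref{thm:main} needs only the conclusion of
Lemma~\ref{lem:extend}. This holds, with $K_2=\rHb^2(\F)$ but with no bound on
$J_q$, whenever $G$ has an acylindrically hyperbolic quotient $Q$. Indeed, $Q$
contains a hyperbolically embedded product of $\F$ and a finite group by
\cite[Theorem~1.2]{Osin} and \cite[Theorem~6.14]{DGO}. Pull classes back from
$\F$ to this product, extend them to $Q$ by \cite[Corollary~2]{FPS}, pull them
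back to $G$, and let $i$ be a lift of $\F\to Q$. The case $Q=G$ is treated in
\cite[Section~6]{B}.
\end{remark}

\begin{remark}
The class $\xi$ in Proposition~\ref{prop:raise} may have any positive degree
and need not come from a transfer. For instance, on the disc or a closed
surface, suppose that a bounded class of $\cS$ has positive seminorm on a group
of Hamiltonian diffeomorphisms supported off some open disc. Then its product
with every power of $\alpha$ has positive seminorm.
\end{remark}

\end{document}
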